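\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}{Open Problem}
\newtheorem*{definition}{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{Delineation of $H$-graphs: a complete classification\\ for twin-width and merge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph class is delineated if each of its monadically dependent hereditary subclasses has bounded twin-width. Bonomo-Braberman et al.\ proved that the class of $H$-graphs is delineated if $H$ is a forest. Geniet, Kim and Meijer proved this for cycles $H$, disproved it for connected $H$ with two cycles, and expected it to hold whenever $H$ has only one cycle. We refute this expectation and complete the classification: $H$-graphs are delineated if and only if every component of $H$ is a tree or a cycle. We then show that the expectation is correct for merge-width: all monadically dependent classes of $H$-graphs have bounded merge-width if and only if every component of $H$ has at most one cycle. Moreover, for \emph{every} multigraph $H$, the $H$-graphs that exclude a fixed co-matching are delineated, and their twin-width can be approximated without an $H$-representation. This contains the result for forests. Finally, we show that the known exponential bound on the twin-width of non-crossing $H$-graphs is optimal up to the base.
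\end{abstract}

\section{Introduction}

Given a graph $G$ and a first-order sentence $\phi$, the FO Model Checking problem asks whether $\phi$ holds in $G$. If a suitable decomposition is supplied, it is fixed-parameter tractable on classes of bounded twin-width~\cite{Tw1} and, more generally, of bounded merge-width~\cite{DT}. All these classes are \emph{monadically dependent}: they do not encode all graphs in first-order logic (see Section~\ref{s-pre}). On hereditary classes without this property, the problem is $\mathsf{AW}[*]$-hard~\cite{DMT24}; see~\cite{DMT26} for recent work on the converse. In general, monadic dependence only forces the merge-width of $n$-vertex graphs to be $n^{o(1)}$~\cite{DMPT}. We determine exactly when it forces bounded twin-width, and when it forces bounded merge-width, in a standard family of intersection graphs.

\medskip\noindent{\bf Our Framework.}
The following notion is due to B\'{\i}r\'o, Hujter and Tuza~\cite{BHT}. Multigraphs may have loops and parallel edges, both of which form cycles. We write $\Vert H\Vert=|E(H)|$.

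\begin{definition}
Let $H$ be a multigraph. An \emph{$H$-representation} of a graph $G$ assigns to each $v\in V(G)$ a non-empty connected vertex set $S_v$ of one subdivision $H'$ of $H$, so that distinct $u,v$ are adjacent exactly when $S_u\cap S_v\ne\emptyset$. If one exists, then $G$ is an \emph{$H$-graph}.
\end{definition}

A single edge gives the interval graphs, and a cycle gives the circular-arc graphs. A representation is \emph{proper} if no $S_u$ strictly contains another $S_v$. It is \emph{non-crossing} if every $S_u\setminus S_v$ is connected or empty. This defines \emph{proper} and \emph{non-crossing} $H$-graphs.

Bonnet et al.~\cite{Tw8} call a class \emph{delineated} if each of its hereditary subclasses has bounded twin-width precisely when it is monadically dependent. They proved that interval graphs are delineated. Bonomo-Braberman, Brettell, K\"ohler, Munaro and Paulusma~\cite{BBKMP} extended this to $H$-graphs for every forest $H$, and asked about graphs $H$ with a cycle (their Open Problem~6). Geniet, Kim and Meijer~\cite{GKM} proved that circular-arc graphs are delineated. They also showed that delineation fails, even with merge-width in place of twin-width, if $H$ is connected and has two cycles. They considered delineation likely in the remaining case, where $H$ has one cycle. In addition, they proposed finding geometric classes in which merge-width characterizes monadic dependence. This leads to our main question:

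\medskip\noindent
{\it For which $H$ does every monadically dependent class of $H$-graphs have bounded twin-width, and for which $H$ does it have bounded merge-width?}

\medskip\noindent{\bf Our Results.}
We answer both parts for all multigraphs; see Table~\ref{tab}. First, adding one pendant edge to a cycle already destroys delineation.

\begin{theorem}\label{t-tww}
For a multigraph $H$, the following are equivalent:
\begin{enumerate}
\item[(i)] the class of $H$-graphs is delineated;
\item[(ii)] the class of proper $H$-graphs is delineated;
\item[(iii)] every component of $H$ is a tree or a cycle.
\end{enumerate}
\end{theorem}

The implication from (iii) to (i) follows from~\cite{BBKMP,GKM}. Our contribution is the case of a component with exactly one cycle. In that case, merge-width takes over the role of twin-width.

\begin{theorem}\label{t-mw}
For a multigraph $H$, every monadically dependent class of $H$-graphs has bounded merge-width if and only if every component of $H$ has at most one cycle.
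\end{theorem}

Here the ``only if'' part is due to~\cite{GKM}. We derive the ``if'' part from a result that involves no geometry (Theorem~\ref{t-general}): adding a bounded number of total quasi-orders to graphs of bounded twin-width gives a class that either has bounded merge-width or is monadically independent.

\begin{table}[t]
\centering
\begin{tabular}{|lll|}
\hline
Components of $H$ & Twin-width & Merge-width\\
\hline\hline
all trees or cycles & yes \cite{BBKMP,GKM} & yes \cite{BBKMP,GKM}\\
at most one cycle each, but not as above & no (Theorem~\ref{t-tww}) & yes (Theorem~\ref{t-mw})\\
some with at least two cycles & no \cite{GKM} & no \cite{GKM}\\
\hline
\end{tabular}
\caption{Is the parameter bounded on every monadically dependent class of $H$-graphs?}\label{tab}
\end{table}

Next we show that one pattern occurs in every failure of delineation, whatever $H$ is. A \emph{co-matching of order $k$} consists of vertices $a_1,b_1,\dots,a_k,b_k$ such that $a_i$ is in the closed neighbourhood $N[b_j]$ if and only if $i\ne j$.

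\begin{theorem}\label{t-com}
For every multigraph $H$ and every $k$, the class of $H$-graphs with no co-matching of order $k$ is delineated. Moreover, given only such a graph $G$, one can find an $f(h,k,w)$-contraction sequence in time $f(h,k,w)\cdot|V(G)|^{O(1)}$, where $h=|V(H)|+\Vert H\Vert$, $w$ is the twin-width of $G$, and $f$ is computable.
\end{theorem}

If $H$ is a forest, then all $H$-graphs exclude a fixed co-matching (Observation~\ref{o-forest}). So Theorem~\ref{t-com} contains the delineation theorem of~\cite{BBKMP}, and it removes the $H$-representation from the input of the accompanying algorithm. For some $H$, finding a representation of an $H$-graph is $\mathsf{NP}$-hard~\cite{CTVZ}.

The other main result of~\cite{BBKMP} is that non-crossing $H$-graphs have twin-width $2^{O(\Vert H\Vert)}$. We give a matching lower bound.

\begin{theorem}\label{t-nc}
There is a constant $c>1$ such that, for infinitely many $m$, there are a graph $H$ with $m$ edges and a non-crossing $H$-graph of twin-width at least $c^m$.
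\end{theorem}

We prove these theorems in Sections~\ref{s-tww}--\ref{s-nc} and list open problems in Section~\ref{s-con}.

\section{Preliminaries}\label{s-pre}

{\bf Basic terminology.}
We write $[n]=\{1,\dots,n\}$. A vertex $u$ \emph{sees} $v$ if $v\in N[u]$. In an $H$-graph, this means that the \emph{representatives} $S_u$ and $S_v$ intersect. (Empty representatives are allowed in~\cite{BBKMP}. They only add isolated vertices, which affects none of our results.) A \emph{total quasi-order} is a reflexive, transitive relation in which any two elements are comparable; it linearly orders its equivalence classes.

Matrices have entries $0,1$ and ordered rows and columns. A \emph{$t$-division} cuts the rows and the columns into $t$ intervals each, and hence cuts the matrix into $t^2$ \emph{zones}.

\begin{theorem}[Marcus and Tardos~\cite{MT}]\label{t-MT}
For every $t$ there is a $c_t$ such that every $p\times q$ matrix with more than $c_t(p+q)$ ones has a $t$-division with a one in every zone.
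\end{theorem}

\noindent{\bf Width parameters.}
A \emph{$d$-contraction sequence} of $G$ leads from the partition of $V(G)$ into singletons to $\{V(G)\}$ by merging two parts at a time, so that each part is always complete or anticomplete to all but at most $d$ other parts. The least such $d$ is the \emph{twin-width} of $G$. It equals the maximum twin-width of a component.

A \emph{merge sequence}~\cite{DT} of a graph, or of a set $V$ with several binary relations, is a sequence $(\Pi_1,R_1),\dots,(\Pi_n,R_n)$ with the following properties. The $\Pi_i$ are increasingly coarse partitions, from the singletons to $\{V\}$. The sets $R_1\subseteq\dots\subseteq R_n\subseteq\binom V2$ consist of \emph{resolved} pairs. For all $A,B\in\Pi_i$, possibly equal, each relation is constant on the pairs $(a,b)\in A\times B$ with $a\neq b$ and $ab\notin R_i$. The \emph{radius-$r$ width} is the largest number of parts of $\Pi_{i-1}$ met by a ball of radius $r$ in $(V,R_i)$, over all $i>1$. A class has \emph{bounded merge-width} if, for every $r$, its members have merge sequences of bounded radius-$r$ width.

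\medskip\noindent{\bf Logic.}
A \emph{transduction} first \emph{marks} a fixed number of arbitrary vertex sets by unary predicates. It then defines a subset of the vertices, and relations on it, by fixed first-order formulas. A class is \emph{monadically independent} if some transduction produces all graphs from it, and \emph{monadically dependent} otherwise. We use two known facts.
\begin{enumerate}
\item[(A)] Bounded twin-width implies bounded merge-width, which implies monadic dependence. Transductions preserve all three properties~\cite{Tw1,DT}.
\item[(B)] A graph class is monadically dependent if, for every $r$, the subgraphs induced by balls of radius $r$ in its members form a monadically dependent class~\cite{NOS}.
\end{enumerate}
A \emph{$t$-grid} for two equivalence relations is a family $(v_{ij})_{i,j\in[t]}$ in which $v_{ij}$ and $v_{i'j'}$ are related by the first if and only if $i=i'$, and by the second if and only if $j=j'$.

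\begin{observation}\label{o-grid}
If a transduction produces from $\cC$ two equivalence relations with $t$-grids for arbitrarily large $t$, then $\cC$ is monadically independent.
\end{observation}
\begin{proof}
Mark the first row, the first column and any set of other grid points. For $i,j\geq2$, join $v_{i1}$ to $v_{1j}$ if $v_{ij}$ is marked. This yields all bipartite graphs, including all $1$-subdivisions, from which all graphs can be transduced.
\end{proof}

\section{The Proof of Theorem~\ref{t-tww}}\label{s-tww}

Geniet, Kim and Meijer~\cite{GKM} refuted delineation for some classes of segment graphs by joining half-graphs with paths of slowly growing length. We use their idea. The new point is that, once the paths are complemented, the construction fits on a cycle with a pendant edge.

For $t,\ell\ge1$, let $n=2t^2$ and $M=2\ell n$. Define a permutation $\pi$ of $[n]$ as follows. For $a=(i-1)t+j$ with $i,j\in[t]$, let
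\[\pi(2a-1)=(i-1)t+j,\qquad \pi(2a)=t^2+(j-1)t+i.\]
The graph $F_{t,\ell}$ consists of a path $P=v_1\cdots v_M$ and an independent set $Z=\{z_1,\dots,z_n\}$. The vertices $e_a=v_{2\ell a}$, for $a\in[n]$, are \emph{terminals}. The edges between $P$ and $Z$ are the pairs $e_az_b$ with $b\le\pi(a)$. We obtain $G_{t,\ell}$ from $F_{t,\ell}$ by complementing the edges inside $V(P)$ and inside $Z$. Fixed transductions turn each of these two graphs into the other.

\begin{lemma}\label{l-rep}
If some component of $H$ is neither a tree nor a cycle, then $G_{t,\ell}$ is a proper $H$-graph.
\end{lemma}
\begin{proof}
This component has a cycle and a further edge with an end $o$ on that cycle. So some subdivision of $H$ contains a cycle $C=oc_1\cdots c_Lo$ with $L\ge 2M+1$, and a path $ow_1\cdots w_{2n}$ that meets $C$ only in $o$. Let
\begin{align*}
S_{v_s}&=\{c_s,\dots,c_{s+M}\} &&\text{for odd $s$},\\
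S_{v_s}&=V(C)\setminus\{c_{s-1},\dots,c_{s+M+1}\} &&\text{for even $s$},\\
S_{z_b}&=\{w_b,\dots,w_{b+n}\} &&\text{for $b\in[n]$},
\end{align*}
and add $w_1,\dots,w_{\pi(a)}$ to $S_{e_a}$ for each $a$. All these sets are connected. The sets of the three kinds contain $c_M$, $o$ and $w_{n+1}$, respectively, and each of these three vertices lies only in sets of its own kind. Thus each kind is a clique, and sets of different kinds are incomparable. Sets of the same kind are also incomparable, since they are distinct and of equal size (for even $s$, consider their intersections with $C$).

For odd $s$ and even $s'$, the sets $S_{v_s}$ and $S_{v_{s'}}$ are disjoint exactly when $|s-s'|=1$. Finally, $S_{z_b}$ meets $S_{v_s}$ exactly when $v_s=e_a$ with $b\le\pi(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-tww}]
Clearly (i) implies (ii). Under (iii), each component of an $H$-graph is a circular-arc graph or a $T$-graph, where $T$ is the union of the tree components of $H$. Both classes are delineated~\cite{BBKMP,GKM}, so (i) follows.

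Now suppose that (iii) fails, and first fix $\ell$. In $F_{t,\ell}$, inclusion of neighbourhoods in $Z$ defines a linear order on the terminals. By marking every $t$-th terminal, we cut this order into $2t$ blocks of size $t$. By marking the subpaths from $e_{2a-1}$ to $e_{2a}$, which have the fixed length $2\ell$, we define the pairing of $e_{2a-1}$ with its \emph{partner} $e_{2a}$. The terminals $e_{2a-1}$ form a $t$-grid for the relations ``in the same block'' and ``partners in the same block''. By Observation~\ref{o-grid} and (A), there is thus a $t(\ell)$ such that $G_{t(\ell),\ell}$ has twin-width at least $\ell$.

Let $\cD$ be the hereditary closure of $\{G_{t(\ell),\ell}:\ell\ge1\}$. It has unbounded twin-width and consists of proper $H$-graphs by Lemma~\ref{l-rep}. To refute (ii), it suffices by (A) to show that $\{F_{t(\ell),\ell}:\ell\geq1\}$ is monadically dependent.

Fix $r$. Only finitely many of these graphs have $\ell\le2r$. In the others, no ball of radius $r$ contains both a terminal and a vertex $v_s$ with $s\equiv\ell\pmod{2\ell}$. So each ball induces a path, or an induced subgraph of a half-graph with pendant paths attached. Such graphs have bounded clique-width, and hence bounded twin-width~\cite{Tw1}. Now apply (A) and (B).
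\end{proof}

\section{The Proof of Theorem~\ref{t-mw}}\label{s-mw}

Most of this section is devoted to the following result.

\begin{theorem}\label{t-general}
Let $\cC$ be a monadically dependent class of structures $(V,E,\preceq_1,\dots,\preceq_d)$, where the graphs $(V,E)$ have bounded twin-width and each $\preceq_e$ is a total quasi-order on $V$. Then $\cC$ has bounded merge-width.
\end{theorem}

We will greedily merge intervals of a vertex order that witnesses small twin-width, and intervals of the quasi-orders. As with versatile twin-width~\cite{Tw2}, many merges are available at each step. The difficulty is that the vertex order need not be definable, so monadic dependence says nothing about it. We therefore use it only to select a set of vertices, and we partition $V$ by neighbourhoods in that set. A similar replacement of a partition by a definable one appears in~\cite{BDG}.

By (A), we may assume that $d\geq 1$. Fix $r$ and a structure in $\cC$. Throughout the proof, ``bounded'' and $O(\cdot)$ refer to constants that depend only on $\cC$ and $r$. A relation is \emph{definable} if, after marking some sets, it is defined by a formula that depends only on $\cC$ and $r$. Monadic dependence enters only through the next lemma.

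\begin{lemma}\label{l-count}
On a subset of $V$, let $\sim$ be a definable equivalence relation with $p$ classes, and let $\sqsubseteq$ be a definable total quasi-order with $q$ classes. Then there are $O(p+q)$ intersecting pairs of a $\sim$-class and a $\sqsubseteq$-class. The constant depends only on $\cC$ and the two formulas.
\end{lemma}
\begin{proof}
By Observation~\ref{o-grid}, there is a $t$ such that neither of the two pairs of definable equivalence relations below has a $t$-grid; their formulas do not involve $t$.

Form the matrix whose rows are the $\sim$-classes, whose columns are the $\sqsubseteq$-classes in their order, and whose ones record intersections. Delete the rows with fewer than $t$ ones, losing at most $tp$ ones. No $t$ remaining rows are equal, since otherwise the two given partitions would have a $t$-grid. Keep one copy of each row, losing a factor of at most $t$, and sort the rows lexicographically. This order is definable.

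If more than $c_t(p+q)$ ones remain, then Theorem~\ref{t-MT} gives a $t$-division with a one in each zone. The relations ``same row part'' and ``same column part'' are definable by marking the first class of each part. They have a $t$-grid, a contradiction.
\end{proof}

\noindent{\bf Tame partitions.}
Let $E(u,v)\in\{0,1\}$ denote adjacency, with $E(u,u)=0$. A matrix is \emph{mixed} if it has two distinct rows and two distinct columns. We use two facts from~\cite[Section~5]{Tw1}. First, we can identify $V$ with $[n]$ so that, for some bounded $q$, no $q$-division of the adjacency matrix has all its zones mixed. Second, every mixed matrix contains a mixed $2\times2$ submatrix on consecutive rows and columns.

Two intervals $P,P'$ of $V$ \emph{touch} if the submatrix $\{i,i+1\}\times\{j,j+1\}$ is mixed for some $i\in P$ and $j\in P'$. A partition $\cP$ of $V$ into intervals has at most $c|\cP|$ ordered touching pairs, for a bounded integer $c$. Otherwise, Theorem~\ref{t-MT} gives a $2q$-division with a touching pair in each zone, and merging its parts in consecutive pairs gives a $q$-division with all zones mixed.

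Let $k=8c$. We call $\cP$ \emph{tame} if each interval with at least two vertices touches at most $k$ intervals of $\cP$. Merging two consecutive intervals whose union touches at most $k$ intervals preserves tameness.

Fix a tame $\cP$. Two intervals, and their vertices, are \emph{near} if the intervals are equal, or if they touch and both have at least two vertices. Each interval is near at most $k+1$ intervals. Let $z(u)$ be the first vertex in the interval of $u$ such that
\begin{equation}\label{e-proxy}
E(z(u),x)=E(u,x)\quad\text{for all $x$ not near $u$},
\end{equation}
and let $Z=\{z(u):u\in V\}$.

An interval $P$ contains at most $2^{2k+1}$ vertices of $Z$. Indeed, let $|P|\geq2$. Deleting the intervals that touch $P$ leaves at most $k+1$ runs of consecutive columns. On each run, the rows of $P$ form a matrix that is not mixed, and so has at most two distinct rows. At most $k$ further columns are not near $P$.

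A \emph{type} is a maximal set of vertices with the same neighbourhood in $Z$. By \eqref{e-proxy} and the last bound, each interval meets boundedly many types. A type, and each of its vertices, is \emph{small} if the type meets at most $K=2(k+1)$ intervals. Otherwise it is \emph{spread}.

If $\cP'$ is a tame coarsening of $\cP$, then near vertices stay near, and $z(u)=z(w)$ implies $z'(u)=z'(w)$. Hence $Z'\subseteq Z$, and every type of $\cP$ is contained in a type of $\cP'$.

\medskip\noindent{\bf Three auxiliary graphs.}
If $u,u'$ have the same type and $b$ is near neither of them, then
\begin{equation}\label{e-type}
E(u,b)=E(u,z(b))=E(u',z(b))=E(u',b).
\end{equation}
Let $A$ and $B$ be types, with $B$ spread. For $u\in A$, the value $E(z(u),b)$ is the same for all $b\in B$. It does not depend on $u$ either, by \eqref{e-proxy} and \eqref{e-type}, because for any two vertices of $A$ some $b\in B$ is near neither. We call this value the \emph{default} of $A$ and $B$. It is the value of $E$ on all pairs in $A\times B$ that are not near, so the definition is symmetric if both types are spread.

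We define three graphs on $V$, each depending on $\cP$.
\begin{itemize}
\item In $F$, distinct $u,v$ are adjacent if at least one of them is spread and $E(u,v)$ differs from the default of their types.
\item $\Lambda$ is obtained from $F$ by joining every two small vertices that are near.
\item $\Gamma$ is obtained from $F$ by making each small type a clique, and making small types $A\neq B$ complete to each other whenever $E$ is not constant on $A\times B$.
\end{itemize}
Edges of $F$ and $\Lambda$ join near vertices. If $E$ is not constant on $A\times B$, then $A\times B$ contains a near pair by \eqref{e-type}. Thus a ball of bounded radius in $\Gamma$ meets boundedly many intervals.

The types and the graphs $F$ and $\Gamma$ are definable. To see this, mark $Z$, the spread vertices, and $2k+3$ vertices from distinct intervals in each spread type $B$. The default of the type of $u$ and $B$ is then the majority value of $E(u,b)$ over these $2k+3$ vertices $b$.

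The definition of $\Gamma$ also gives the following property.
\begin{enumerate}
\item[$(*)$] For any two types, $E$ is constant on the pairs of distinct vertices between them that are not edges of $\Gamma$. Whether distinct $u,v$ are adjacent in $\Gamma$ depends only on their types and on $E(u,v)$.
\end{enumerate}

\begin{lemma}\label{l-persist}
If $\cP'$ is a tame coarsening of a tame partition $\cP$, then the ends of each edge of $F(\cP)$ have distance at most $3$ in $\Gamma(\cP')$.
\end{lemma}
\begin{proof}
Let $uv$ be the edge, where $u\in A$, $v\in B$ and $B$ is spread. Let $\delta\ne E(u,v)$ be the default. Take $b\in B$ not near $u$, and let $w=z(u)$. Then $E(u,b)=E(w,b)=E(w,v)=\delta$.

Let $A'\supseteq A$ and $B'\supseteq B$ be the types in $\cP'$. If both are small, then $uv\in\Gamma(\cP')$, as $E(u,v)\ne E(u,b)$. Otherwise they have a default $\delta'$, and if $\delta'=\delta$, then $uv\in F(\cP')$. So let $\delta'\ne\delta$, which gives $ub\in F(\cP')$. If $B'$ is small, then $bv\in\Gamma(\cP')$. If $B'$ is spread, then $z'(w)=z'(u)$ shows that the type of $w$ also has default $\delta'$ with $B'$. So $w$ is equal or adjacent in $F(\cP')$ to each of $b$ and $v$.
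\end{proof}

\noindent{\bf States.}
A \emph{state} is a pair $(\cP,\cQ)$, where $\cP$ is tame and $\cQ=(\cQ_1,\dots,\cQ_d)$. Each $\cQ_e$ partitions $V$ into unions of consecutive classes of $\preceq_e$, called \emph{colours}. Let $|\cQ|=\sum_e|\cQ_e|$. A colour is \emph{compound} if it consists of at least two classes. The total quasi-order whose classes are the colours of $\cQ_e$ is definable, by marking the first class of each colour.

Let $\rho=3r$. A state is \emph{light} if every ball of radius $\rho+1$ in $\Lambda$ meets at most $\Delta$ colours, where the constant $\Delta\ge d$ is chosen in the next lemma.

\begin{lemma}\label{l-stuck}
For a suitable bounded $\Delta$, the following holds. If $(\cP,\cQ)$ is light and no merge of two consecutive intervals of $\cP$ gives a light state, then $|\cP|=O(|\cQ|)$.
\end{lemma}
\begin{proof}
All bounds and formulas in this proof are independent of $\Delta$. Assume that $|\cP|\ge2$, and form $\lfloor|\cP|/2\rfloor$ disjoint pairs of consecutive intervals. Let $M$ be the set of unions of these pairs that touch at most $k$ intervals. As $k=8c$, at most $|\cP|/8$ pairs fail, so $|M|\ge|\cP|/5$. Let $\cP_\mu$ arise by performing the merge $\mu\in M$, and let $\cP^*$ arise by performing all of them. These partitions are tame.

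An \emph{anchor} is a set of one of three kinds: (1) a single vertex, (2) a type of $\cP$ that meets at most $K+1$ intervals of $\cP$, or (3) a small type of $\cP^*$. If a vertex is small for $\cP_\mu$, then its type in $\cP$ is an anchor of kind~(2). Let $\Omega$ be the graph on $\cP^*$ that joins two intervals if they are near or meet a common anchor. It has bounded degree. Each edge of $\Lambda(\cP_\mu)$ or $\Gamma(\cP^*)$ joins intervals at distance at most $3$ in $\Omega$.

Fix $\mu\in M$. Some ball $Y$ of radius $\rho+1$ in $\Lambda(\cP_\mu)$ meets more than $\Delta$ colours. As $(\cP,\cQ)$ is light, $Y$ contains an edge $uv$ of $\Lambda(\cP_\mu)$ that is not in $\Lambda(\cP)$.

We claim that the interval of $u$ or of $v$ has distance at most $1$ from $\mu$ in $\Omega$. Suppose not. Then $z(u)$ and $z(v)$ are the same for $\cP$ and $\cP_\mu$, and $u,v$ are near in both. If $u$ is small for $\cP_\mu$, then its type in $\cP$ is an anchor that misses $\mu$, so $u$ is small for $\cP$. The same holds for $v$. Since $uv\notin\Lambda(\cP)$, one end, say $v$, is spread for $\cP$, and hence for $\cP_\mu$. Then, for both partitions, $uv$ is an edge of $\Lambda$ exactly when $E(u,v)\ne E(z(u),v)$. This contradiction proves the claim. In particular, $Y$ lies within bounded distance of $\mu$ in $\Omega$.

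For an anchor $X$, let $X^+$ be the set of vertices within distance $3\rho+3$ of $X$ in $F(\cP^*)$. For $y\in Y$, take a shortest path in $\Lambda(\cP_\mu)$ from the centre of $Y$ to $y$. Let $x$ be its last small vertex, or the centre if there is none. From $x$ onwards, the path lies in $F(\cP_\mu)$. By Lemma~\ref{l-persist}, there is a path of length at most $3\rho+3$ from $x$ to $y$ in $\Gamma(\cP^*)$. From its last vertex that is small for $\cP^*$, or from $x$ if there is none, this path lies in $F(\cP^*)$. Hence $y\in X^+$, where $X$ is the centre of $Y$, or an anchor of kind (2) or (3) within bounded distance of $\mu$ in $\Omega$.

There are at most $C_1$ such anchors, for a bounded $C_1$. So, for one of them, say $X_\mu$, and for some $e$, the set $X_\mu^+$ meets at least $\Delta/(C_1d)$ colours of $\cQ_e$.

Since $\Omega$ has bounded degree, there is a set $M'\subseteq M$ with $|M|=O(|M'|)$ on which the sets $X_\mu^+$ are pairwise disjoint, and on which both $e$ and the kind of $X_\mu$ are constant. The equivalence relation with classes $X_\mu^+$, for $\mu\in M'$, is definable by marking the union of the anchors $X_\mu$. Lemma~\ref{l-count} gives
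\[|M'|\,\Delta/(C_1d)\le C_2(|M'|+|\cQ|)\]
for a bounded $C_2\geq1$. Taking $\Delta=2C_1C_2d$ yields $|M'|\le|\cQ|$.
\end{proof}

The \emph{cells} of a state are the parts of the common refinement of the types and $\cQ_1,\dots,\cQ_d$. The \emph{load} of a colour $I$ is the number of cells that contain a vertex within distance $\rho$ of $I$ in $\Gamma$.

\begin{lemma}\label{l-load}
In a light state, every ball of radius $\rho$ in $\Gamma$ meets boundedly many cells. If moreover $|\cP|=O(|\cQ|)$, then the loads of all colours sum to $O(|\cQ|)$.
\end{lemma}
\begin{proof}
The ball meets boundedly many intervals, and hence boundedly many types. Each of its vertices is within distance $\rho$ in $F$ of the centre, or of a small vertex in one of these intervals. The small vertices of an interval form a clique of $\Lambda$. So the ball is covered by boundedly many balls of radius $\rho+1$ in $\Lambda$, and it meets boundedly many colours. This proves the first statement.

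If $|\cP|=O(|\cQ|)$, then there are $O(|\cQ|)$ types. Applying Lemma~\ref{l-count} once for each $\cQ_e$ shows that there are $O(|\cQ|)$ cells. Let $I_{e,i}(v)$ be the $i$-th colour of $\cQ_e$ that meets the ball of radius $\rho$ around $v$ in $\Gamma$, if it exists. Only boundedly many $i$ occur. For fixed $e$ and $i$, comparing the colours $I_{e,i}(v)$ gives a definable total quasi-order with at most $|\cQ|$ classes. By Lemma~\ref{l-count}, there are $O(|\cQ|)$ pairs of the form (cell of $v$, $I_{e,i}(v)$). Summing over $e$ and $i$ bounds the total load.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-general}]
Start with singleton intervals and no compound colours. This state is light, because $\Lambda$ has no edges. Whenever merging two consecutive intervals gives a light state, perform such a merge. Otherwise, if $|\cQ|>d$, merge two consecutive colours of some $\cQ_e$ with the least sum of loads. This preserves lightness. There are at least $(|\cQ|-d)/2\geq|\cQ|/(2d+2)$ disjoint pairs of consecutive colours. So, by Lemmas~\ref{l-stuck} and~\ref{l-load}, the new colour has bounded load.

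If $|\cQ|=d$, then every state is light, and the set $M$ in the proof of Lemma~\ref{l-stuck} supplies a merge unless $|\cP|=1$. Thus the process ends with $|\cP|=1$ and $|\cQ|=d$. Number its states $1,\dots,T$. Let $\Gamma_t$ be the graph $\Gamma$, and $\Pi_t$ the partition into cells, at time $t$.

\smallskip
\emph{Compound colours always have bounded load.} Suppose that $I$ is created at time $a$ and is still a colour at time $b\geq a$. Let $Y_i$ be the set of vertices within distance $i$ of $I$ in $\Gamma_a$. Then $Y_\rho$ meets boundedly many cells at time $a$, and hence at time $b$. For each $i<\rho$ and each type $A$ at time $a$ that meets $Y_i$, choose $u_{i,A}\in A\cap Y_i$. This selects boundedly many vertices.

Consider a path $v_0\cdots v_j$ in $\Gamma_b$ with $v_0\in I$, $j\le\rho$ and $v_j\notin Y_\rho$. For some $i$, we have $v_i\in Y_i$ and $v_{i+1}\notin Y_{i+1}$. Let $A$ be the type of $v_i$ at time $a$. Neither $v_i$ nor $u_{i,A}$ is equal or adjacent to $v_{i+1}$ in $\Gamma_a$. By $(*)$ at time $a$, we have $E(u_{i,A},v_{i+1})=E(v_i,v_{i+1})$. By $(*)$ at time $b$, the pair $u_{i,A}v_{i+1}$ is then an edge of $\Gamma_b$. Hence $v_j$ is within distance $\rho$ of a selected vertex in $\Gamma_b$. Lemma~\ref{l-load} now bounds the load of $I$ at time $b$.

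\smallskip
\emph{The merge sequence.} Let $R_t$ consist of the pairs that lie in a common compound colour at time $t$, and the pairs that have distance at most $3$ in $\Gamma_{t'}$ for every $t'\ge t$. These sets increase with $t$. Each $\preceq_e$ is constant on the unresolved pairs between two cells.

To see the same for $E$, let $A,B$ be types at time $t$ such that $E$ is not constant on $A\times B$. As long as the types containing $A$ and $B$ are both small, all pairs of distinct vertices in $A\times B$ are edges of $\Gamma$. If this lasts until time $T$, then all these pairs are in $R_t$. Otherwise, let $t_1\geq t$ be the first time at which one of the two types is spread. The pairs that differ from the default at time $t_1$ are edges of $F$ at that time. By Lemma~\ref{l-persist}, they belong to $R_t$. So $E$ is constant on the remaining pairs.

At time $1$ we have $Z=V$, so all relations are constant between any two cells. At time $T$ we have $|Z|=1$, so $|\Pi_T|\le2$. We obtain the merge sequence
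\[(\text{singletons},\emptyset),\ (\Pi_1,\emptyset),\ (\Pi_1,R_1),\ \dots,\ (\Pi_T,R_T),\ \bigl(\{V\},\tbinom V2\bigr).\]

\emph{The width.} A path of length at most $r$ in $(V,R_t)$ consists of at most $r$ jumps inside compound colours, separated by stretches whose ends have distance at most $\rho$ in $\Gamma_t$. From a given vertex, the first stretch can reach boundedly many cells by Lemma~\ref{l-load}. Each cell lies in $d$ colours, and compound colours have bounded load. By induction on the number of jumps, a ball of radius $r$ meets boundedly many parts of $\Pi_t$.

Finally, each part of $\Pi_t$ is a union of boundedly many parts of $\Pi_{t-1}$. This is clear after a merge of colours. A merge of intervals removes from $Z$ only vertices near the new interval, and there are boundedly many of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-mw}]
Suppose that each component of $H$ has at most one cycle. Let $\cD$ be a monadically dependent class of $H$-graphs, which we may assume to be hereditary. Take $G\in\cD$ with a representation on $H'$. Let $V=V(G)$, and let $V_0$ be the set of vertices whose representatives meet a cycle of $H'$. Two such representatives intersect only if they intersect on the cycle, so each component of $G[V_0]$ is a circular-arc graph. Moreover, $G-V_0$ is a $T$-graph, where the forest $T$ arises from $H$ by deleting the edges of its cycles. By~\cite{BBKMP,GKM}, the disjoint union $(V,E)$ of $G[V_0]$ and $G-V_0$ has bounded twin-width.

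If $x\notin V_0$ is represented in a component with a cycle, let its \emph{top} be the vertex of $S_x$ closest to that cycle. A vertex $v\in V_0$ is adjacent to $x$ exactly when $S_v$ contains this top. Partition these vertices $x$ into sets $X_e$, for $e\in E(H)$, so that the tops of $X_e$ lie on the path that replaces $e$. With neighbourhoods taken in $G$, define
\[\tau_e(v)=N(v)\cap X_e\ \ (v\in V_0),\qquad
\tau_e(x)=\{x'\in X_e: N(x)\cap V_0\subseteq N(x')\}\ \ (x\in X_e),\]
and let $\tau_e(u)=\emptyset$ for all other $u$. If one of these sets contains $x'$, then it contains each vertex of $X_e$ whose top is at least as close to the cycle as that of $x'$. So the sets form a chain, and $\tau_e(u)\subseteq\tau_e(u')$ defines a total quasi-order $u\preceq_e u'$. Vertices $x\in X_e$ and $v\in V_0$ are adjacent exactly when $x\preceq_e v$.

The structures $(V,E,(\preceq_e)_e)$ are obtained from $\cD$ by a transduction, so Theorem~\ref{t-general} applies. Split all parts of the resulting merge sequence along $V_0$ and the sets $X_e$, and append a final step that resolves and merges everything. This gives a merge sequence of $G$, and it multiplies the width by at most $\Vert H\Vert+2$.

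The converse is~\cite[Theorem~3]{GKM}. Since that result is stated in terms of model checking, we include an argument. Suppose that a component of $H$ stays connected after deleting two edges $e,e'$. Given a bipartite graph $B$, represent the vertices of its two sides by distinct subdivision vertices of $e$ and $e'$, respectively. Represent each edge $xy$ of $B$ by the whole subdivided component minus the two vertices representing $x$ and $y$. The resulting $H$-graph is the $1$-subdivision of $B$, with adjacency complemented on all pairs that involve a subdivision vertex.

For each $g$, take one such $B$ with girth and minimum degree at least $g$. The resulting class of $H$-graphs is monadically dependent by (A) and (B). It transduces the graphs $B$. These have unbounded merge-width, because a class of bounded merge-width that excludes a biclique as a subgraph has bounded expansion~\cite{DT}. So, by (A), the class has unbounded merge-width.
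\end{proof}

\section{The Proof of Theorem~\ref{t-com}}\label{s-com}

We first check that the theorem covers forests.

\begin{observation}\label{o-forest}
If $H$ is a forest, then no $H$-graph has a co-matching of order $k>\max\{2,2\Vert H\Vert\}$.
\end{observation}
\begin{proof}
As $k\ge3$, all representatives of the co-matching lie in one tree of $H'$. For each $i$, choose an edge of this tree that separates $S_{a_i}$ from $S_{b_i}$, and let $T_i$ be the side containing $S_{b_i}$. Three of the chosen edges come from the same edge of $H$, so $T_i\subseteq T_j$ for some $i\ne j$. Then $a_j$ does not see $b_i$, a contradiction.
\end{proof}

A \emph{rank-$K$ division} is a $K$-division in which each zone has at least $K$ distinct rows or at least $K$ distinct columns. We need two results on such divisions.

\begin{theorem}[Bonnet et al.~\cite{Tw4}]\label{t-tw4}
\begin{enumerate}
\item[(i)] For some computable $g$, given an adjacency matrix of an $n$-vertex graph with no rank-$K$ division, one can find a $g(K)$-contraction sequence in time $g(K)\cdot n^{O(1)}$.
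\item[(ii)] A submatrix-closed class with rank-$K$ divisions for all $K$ contains one of six families: the permutation matrices, their complements, or the matrices obtained from permutation matrices by propagating every one upwards, downwards, leftwards or rightwards, respectively.
\end{enumerate}
\end{theorem}

For a linear order $\prec$ on $V(G)$, let $\lambda(u,v)$ be the first vertex of $N[u]\mathbin{\triangle}N[v]$, or $\infty$ if there is none. The order is \emph{lexical} if, for all $u\prec v$ with $N[u]\ne N[v]$, the vertex $\lambda(u,v)$ sees $u$. Up to reversal, these orders are due to Lubiw~\cite{Lub}.

A lexical order can be found in polynomial time, as follows. Keep the unnumbered vertices in a list of non-empty blocks, initially one. Number next a vertex $u$ of the first block for which the vector $(|N[u]\cap B|)_B$ is lexicographically largest. Then replace each block $B$ by $B\cap N(u)$ followed by $B\setminus N[u]$. For correctness, let $v$ be numbered after $u$. If $v$ was outside the first block when $u$ was chosen, then the first vertex that separated them sees $u$. Otherwise $u$ and $v$ agree on all earlier vertices. The first block $B$ on which they differ then contains a vertex of $N[u]\setminus N[v]$, and this vertex precedes all of $B\setminus N[u]$.

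From now on, $G$ is an $H$-graph with no co-matching of order $k$, and $\prec$ is a lexical order of $G$. Since neighbourhoods are sorted lexicographically, the following holds.
\begin{enumerate}
\item[(L)] If $u\preceq v\preceq w$, then $\lambda(u,w)=\min\{\lambda(u,v),\lambda(v,w)\}$. Among the vertices from $u$ to $w$, those seen by $\lambda(u,w)$ form an initial segment.
\end{enumerate}
A \emph{matching pattern} is a sequence of pairs $(x_a,y_a)$ such that $x_a$ sees $y_b$ if and only if $a=b$. Its \emph{order} is the number of pairs. Choose $p_a\in S_{x_a}\cap S_{y_a}$. Then $p_a$ lies in neither $S_{x_b}$ nor $S_{y_b}$ for $b\ne a$. Among any $hn$ of these distinct points, where $n\ge2$, there are $n$ that subdivide the same edge of $H$. We repeatedly use that two points on such an edge separate the vertices between them from the rest of $H'$.

\begin{lemma}\label{l-dom}
If a vertex $z$ sees every $x_a$ in a matching pattern of order $8h$, then $z\prec y_a$ for some $a$.
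\end{lemma}
\begin{proof}
After renumbering, $p_1,\dots,p_8$ lie in this order on one edge. For $1<a<8$, both $S_{x_a}$ and $S_{y_a}$ lie strictly between $p_{a-1}$ and $p_{a+1}$. Hence any point of $S_{y_2}$ and any point of $S_{y_6}$ together separate $S_{x_4}$ from $S_{x_8}$. As $S_z$ is connected, it contains $S_{y_a}$ for some $a\in\{2,6\}$. Thus $N[y_a]\subseteq N[z]$, and $x_4$ shows that the inclusion is strict. So $z\prec y_a$.
\end{proof}

The next proof uses a descent familiar from lexicographic breadth-first search~\cite{RTL}.

\begin{lemma}\label{l-twist}
There is no matching pattern of order $n_0=h((2k+1)^2+1)$ with $x_1\prec\dots\prec x_{n_0}\prec y_1\prec\dots\prec y_{n_0}$.
\end{lemma}
\begin{proof}
Suppose that there is one. By the Erd\H{o}s--Szekeres theorem, we may pass to a subsequence of length $n=2k+2$ for which $p_1,\dots,p_n$ lie in this order on one edge. Consider the vertices whose representatives avoid $p_2$ and $p_4$. Call such a vertex \emph{inner} if its representative lies between these two points, and \emph{outer} otherwise. No inner vertex sees an outer vertex. Note that $x_3$ is inner and $x_1$ is outer.

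Fix an even $e\in\{4,\dots,n\}$, and let $\varphi(u)=\lambda(u,y_e)$ for $u\preceq y_e$. By (L), $\varphi$ is non-decreasing. Since $x_1$ sees $y_1$ but not $x_3$, we have $d_e:=\varphi(x_3)\preceq\lambda(x_3,y_1)\prec x_1$.

We claim that $d_e$ sees $y_2$ or $y_4$. If not, then $d_e$ is inner, as it sees $x_3$. Let $u_0=x_3$, $u_1=x_1$ and $u_{i+2}=\varphi(u_i)$. We show that this sequence decreases strictly and alternates between inner and outer vertices, which is impossible in a finite graph. This holds up to $u_2=d_e$; suppose that it holds up to $u_{i+2}$. Then $u_{i+2}$ sees $u_i$ but not $u_{i+1}$, so
\[u_{i+3}\preceq\lambda(u_{i+1},u_i)\prec u_{i+2}\preceq\varphi(x_3)\preceq\varphi(y_2)\preceq\varphi(y_4).\]
As $u_{i+3}$ does not see $y_e$, it therefore sees neither $y_2$ nor $y_4$. It sees $u_{i+1}$, so it is inner or outer together with $u_{i+1}$. This proves the claim.

By the claim and (L), $d_e$ sees $x_3,\dots,x_n$. It does not see $y_e$, so $p_e\notin S_{d_e}$. Let $e'\in\{4,\dots,n\}$ be even and different from $e$. Then $\{p_e,p_{e'}\}$ separates $S_{x_3}$ from $S_{x_a}$, where $a=\min\{e,e'\}+1$. Hence $p_{e'}\in S_{d_e}$, and $d_e$ sees $y_{e'}$. The pairs $(d_e,y_e)$ thus form a co-matching of order $k$, a contradiction.
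\end{proof}

Adapting~\cite{Tw8,GKM}, we say that vertices $a_p,b_{ij},c_q$, with all indices in $[t]$, form a \emph{transversal pair of order $t$} if $a_p$ sees $b_{ij}$ exactly when $p\le i$, and $c_q$ sees $b_{ij}$ exactly when $q\le j$. The first step of the next proof is inspired by the use of search trees by Geniet and Thomass\'e~\cite{GT}.

\begin{lemma}\label{l-stair}
For every $t$ there are $P$ and $N$, computable from $h,k,t$, with the following property. Let $b_{ij}$, for $i\in[P]$ and $j\in[N]$, be vertices that occur in $\prec$ in the lexicographic order of $(i,j)$. Let $c_1,\dots,c_N$ be vertices such that $c_q$ sees $b_{ij}$ exactly when $q\le j$. Suppose that between any two of the $b_{ij}$ there is a vertex not seen by $c_1$. Then $G$ has a transversal pair of order $t$.
\end{lemma}
\begin{proof}
Let $\kappa=\max\{k,8h\}$ and $N=\kappa t$. Take $P$ large enough for the two applications of Ramsey's theorem below. Let $W=\{w:w\prec c_1\}$, and call $B_i=\{b_{ij}:j\in[N]\}$ a \emph{block}. For distinct $b,b'$ in the union of the blocks, (L) gives $\lambda(b,b')\preceq c_1$. As $c_1$ sees both, $\lambda(b,b')\in W$.

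Let $s_i=b_{i1}$. For $i<i'<i''$, the vertices $\lambda(s_i,s_{i'})$ and $\lambda(s_{i'},s_{i''})$ differ, as only the second sees $s_{i'}$. By Ramsey's theorem for triples, we can keep and renumber $2Q+2$ blocks, with $Q$ as large as we wish, so that $d_i=\lambda(s_i,s_{i+1})$ is strictly monotone in $i$. Let $b\in B_i$ and $b'\in B_{i'}$, where $i,i'\le2Q$ are even.

\emph{Case 1: the $d_i$ increase.} Let $w=\lambda(b,s_{2Q+2})$. If $i<i'$, then (L) gives $w\preceq d_{i+1}\prec d_{i'}\preceq\lambda(b',s_{2Q+2})$. So $w$ sees $b$ but not $b'$. In this case, let ``covers'' mean ``sees'', and renumber $B_2,B_4,\dots,B_{2Q}$ as $B_1,\dots,B_Q$.

\emph{Case 2: the $d_i$ decrease.} Let $w=\lambda(s_1,b)$. If $i'<i$, then $w\preceq d_{i-1}\prec d_{i'}\preceq\lambda(s_1,b')$. So $w$ sees $b'$ but not $b$. In this case, let ``covers'' mean ``does not see'', and renumber the same blocks in reverse.

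In both cases, each $b\in B_i$ is now covered by a vertex of $W$ that covers nothing in any $B_{i'}$ with $i'>i$. Moreover, there are no $\kappa$ pairs $(b_a,w_a)$, with $b_a$ in a block and $w_a\in W$, such that $w_a$ covers $b_{a'}$ exactly when $a=a'$. In Case~1, such pairs contradict Lemma~\ref{l-dom} with $z=c_1$. In Case~2, they form a co-matching.

Cover $B_i$ by a minimal set of vertices of $W$ that cover nothing in later blocks. Each member covers a vertex of $B_i$ that no other member covers, so there are fewer than $\kappa$ members. Hence one of them, say $a_i$, covers $b_{ij}$ for all $j$ in some set $J_i$ of size $t$.

Colour each pair $i'<i$ by $(J_{i'},J_i,\{j\in J_i:a_i\text{ covers }b_{i'j}\})$. By Ramsey's theorem, there is a set $I$ of $\max\{\kappa,t+1\}$ indices on which this colour is a constant $(J,J,J')$. If $j\in J\setminus J'$, then the pairs $(b_{ij},a_i)$, for $i\in I$, are of the kind just excluded. So $J'=J$. Thus, for $i,i'\in I$ and $j\in J$, the vertex $a_i$ covers $b_{i'j}$ exactly when $i'\le i$.

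Together with the $c_q$ for $q\in J$, this gives a transversal pair of order $t$. In Case~1, we reverse the order of $I$. In Case~2, we pair each $a_i$ with the next block in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-com}]
Fix $t$, and take $P,N$ from Lemma~\ref{l-stair}. Let $U$ be the matrix with $N$ rows and the following columns: for each $(i,j)\in[P]\times[N]$ in lexicographic order, a column with ones in exactly the first $j$ rows, followed by a zero column. Let $U'$ be $U$ with its rows reversed. Consider six matrices: the identity of order $n_0$, the complement of the identity of order $k$, the matrices $U$ and $U'$, and their transposes. Each family in Theorem~\ref{t-tw4}(ii) has a member containing one of them as a submatrix.

Hence there is a $K$ such that every matrix with a rank-$K$ division contains one of the six. Such a $K$ can be computed from $h,k,t$ by exhaustive search, because a rank-$K$ division is witnessed by a submatrix with at most $K^3$ rows and $K^3$ columns.

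Suppose that the adjacency matrix of $G$, ordered by $\prec$, has a rank-$2K$ division. Either the first $K$ row parts precede the last $K$ column parts, or the first $K$ column parts precede the last $K$ row parts. By symmetry of the matrix, one of the six matrices thus occurs with all its rows before all its columns. The first is excluded by Lemma~\ref{l-twist}, and the second is a co-matching. In the other four cases, Lemma~\ref{l-stair} gives a transversal pair of order $t$.

The vertices $b_{ij}$ of a transversal pair form a $t$-grid for the relations ``seen by the same $a_p$'' and ``seen by the same $c_q$''. So a monadically dependent class excludes transversal pairs of some order, by Observation~\ref{o-grid}. Delineation now follows from Theorem~\ref{t-tw4}(i).

For the algorithm, let $G$ have twin-width $w$. Then every non-empty $X\subseteq V(G)$ has at most $(w+2)2^{w+1}|X|$ subsets of the form $N(v)\cap X$~\cite{BFLP}. A transversal pair of order $t$ gives at least $t^2-2t$ such subsets with $|X|\le 2t$. So $G$ has none of order $t=(w+2)2^{w+2}+3$. Compute a lexical order, and run the algorithm of Theorem~\ref{t-tw4}(i) with parameters $1,2,\dots$, each within its time bound, until it returns a sequence of the promised width. This happens at the latest for the parameter $2K$ that belongs to this $t$.
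\end{proof}

\section{The Proof of Theorem~\ref{t-nc}}\label{s-nc}

Raman and Singh~\cite{RS} used vertices of high degree to construct large non-crossing families. To get by with linearly many edges, we combine two such vertices with an error-correcting code.

For some $\varepsilon>0$ and infinitely many $n$, there is a linear code $C\subseteq\mathbb F_2^n$ with dimension and minimum distance at least $\varepsilon n$ that is defined by $O(n)$ parity checks of bounded size~\cite{SS}. Let $J$ be a graph on $[n]$ with $O(n)$ edges in which any two disjoint sets of size at least $\varepsilon n$ are joined by an edge. A random graph of large constant average degree has this property. Add to $J$ a clique on the coordinates of each check.

Every component of the support of a non-zero codeword is itself the support of a codeword, and so has size at least $\varepsilon n$. Hence every non-empty union of supports of codewords is connected in $J$.

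Let $H$ have vertex set $([n]\times\mathbb F_2^2)\cup\{\alpha,\beta\}$. Join $(i,\sigma)$ to $(j,\tau)$ whenever $ij\in E(J)$, and join $\alpha$ and $\beta$ to every $(i,\sigma)$. Then $\Vert H\Vert=\Theta(n)$. For $x,y\in C$, define the connected sets
\[A_{x,y}=\{\alpha\}\cup\{(i,(x_i,y_i)):i\in[n]\},\qquad
B_{x,y}=\{\beta\}\cup\{(i,(x_i+1,y_i)):i\in[n]\}.\]
The difference $A_{x,y}\setminus A_{x',y'}$ has one vertex for each coordinate in the support of $x+x'$ or of $y+y'$, so it is connected or empty. The same holds for two $B$-sets. Every other difference contains $\alpha$ or $\beta$, and is therefore connected. So the family is non-crossing. Let $G$ be its intersection graph.

The sets $A_{x,y}$ and $B_{x',y'}$ intersect exactly when $x_i\ne x_i'$ and $y_i=y_i'$ for some $i$. We show that, for any two vertices of $G$, at least $|C|/2$ other vertices are adjacent to exactly one of them.
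\begin{itemize}
\item Take $A_{x,y}$ and $A_{x',y'}$ with $x_i\ne x'_i$. Every $B_{x,w}$ with $w_i=y'_i$ meets only the second. At least half of all $w\in C$ qualify.
\item Take $A_{x,y}$ and $A_{x,y'}$ with $y_i\ne y'_i$. Every $B_{x+w,y+w}$ with $w_i=1$ meets only the second. Half of all $w\in C$ qualify.
\item The case of two $B$-sets is symmetric.
\item The set $A_{x,y}$ meets every $A_{x',w}$, whereas $B_{x',y'}$ meets none of them.
\end{itemize}
So the first step of any contraction sequence already forces width at least $|C|/2\ge2^{\varepsilon n-1}=2^{\Omega(\Vert H\Vert)}$. \qed

\section{Conclusions}\label{s-con}

We determined all multigraphs $H$ for which monadic dependence of a class of $H$-graphs is equivalent to bounded twin-width, and all those for which it is equivalent to bounded merge-width. This completes the answer to Open Problem~6 of~\cite{BBKMP}. It also gives geometric classes, as sought in~\cite{GKM}, in which merge-width characterizes monadic dependence although twin-width does not.

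Our proof of Theorem~\ref{t-general} relies on the vertex order supplied by bounded twin-width. We do not know whether this is necessary.

\begin{open}
Does Theorem~\ref{t-general} hold if the graphs $(V,E)$ are only assumed to have bounded merge-width?
\end{open}

Unlike Theorem~\ref{t-com}, Theorem~\ref{t-mw} is only structural, and its proof uses a representation.

\begin{open}
Let $H$ have exactly one cycle. On a monadically dependent class of $H$-graphs, can merge sequences of bounded radius-$r$ width be found in polynomial time without an $H$-representation?
\end{open}

\end{document}
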